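\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\ind}{\mathbf 1}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Nor}{\mathcal N}
\newcommand{\tod}{\stackrel{d}{\to}}
\newcommand{\hr}{\hat\rho}
\newcommand{\Var}{\operatorname{Var}}

\title{A Sharp Central Limit Theorem for the\\ Adaptive Randomly Reinforced Urn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an adaptive randomly reinforced urn, a color stops being reinforced while its proportion exceeds an estimated threshold. For unequal reinforcement means, the number of sampled balls is known to be asymptotically normal when the reinforcements are bounded away from zero and infinity, the thresholds are revised only at geometric times, and the centering is random. We remove these three restrictions. Under a regularity condition on the thresholds, which plug-in estimators revised at every draw satisfy, the central limit theorem holds if and only if $x^{4/3}\Pb(D>x)\to0$ for both reinforcement laws. We find the variance under deterministic centering. We also settle the open question of a central limit theorem for the urn proportion: it holds under revision at every draw, with only a first moment on the reinforcements, and it fails under geometric revision, where we identify the non-Gaussian limits. Finally, we treat equal means and show that the limiting proportion has no atoms at the thresholds.
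\end{abstract}

\noindent\textbf{MSC:} Primary 60F05, 60F15; secondary 60K25, 62L05.\\
\textbf{Keywords:} Clinical trials, heavy tails, last exit times, Lindley recursion, randomly reinforced urn, target allocation.

\section{Introduction}

A randomly reinforced urn (RRU) holds $Y_{1,n}$ red and $Y_{2,n}$ white balls after $n$ draws. Each drawn ball goes back together with a random amount of its own color, with mean $m_1$ for red and $m_2$ for white. When $m_1\ne m_2$, the proportion $Z_n$ of red balls tends to $0$ or $1$ \cite{MPS}. To reach an interior limit, Aletti, Ghiglietti and Paganoni \cite{AGP} switched the reinforcement off beyond two fixed thresholds; see \cite{GP} for the behavior of $Z_n$ in that model. Ghiglietti, Vidyashankar and Rosenberger \cite{GVR} allowed the thresholds to be estimated from the data. In their adaptive randomly reinforced urn (ARRU), draw $n+1$ uses the replacement matrix
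\[
\begin{bmatrix}
D_{1,n+1}\ind_{\{Z_n\le\hr_{1,n}\}}&0\\
0&D_{2,n+1}\ind_{\{Z_n\ge\hr_{2,n}\}}
\end{bmatrix}.
\]

Let $N_{1,n}$ count the red draws. Suppose that $m_1\ne m_2$ and that the threshold of the color with the larger mean tends to $\rho$. The main result of \cite{GVR} is
\begin{equation}\label{clt}
\sqrt n\Big(\frac{N_{1,n}}n-\bar\rho_n\Big)\tod\Nor\big(0,\rho(1-\rho)\big),
\end{equation}
where $\bar\rho_n$ is the running average of that threshold. It is proved for reinforcements in a compact subinterval of $(0,\infty)$ and for thresholds that converge at rate $n^{-1/2}$ and change only at the times $[q^i]$, $q>1$. The bias $\bar\rho_n-\rho$ is as large as the fluctuation, and its law is not determined there. A central limit theorem (CLT) for $Z_n$ is obtained along two subsequences, and the full sequence is left open \cite[Section 4.5]{GVR}.

In this paper we prove the following.
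\begin{enumerate}
\item For thresholds satisfying a regularity condition, with no restriction on the revision times, \eqref{clt} holds \emph{if and only if} $x^{4/3}\Pb(D_{j,1}>x)\to0$ for $j=1,2$ (Theorem~\ref{main}). For geometric revision, the rate $n^{-1/2}$ can be relaxed to $o(n^{-1/4})$, but not to $O(n^{-1/4})$ (Proposition~\ref{thresholds}).
\item For plug-in thresholds we center at $\rho$ itself. If they are revised at every draw and have asymptotic variance $\sigma^2$, then $N_{1,n}/n$ has asymptotic variance $\rho(1-\rho)+2\sigma^2$ and $Z_n$ has asymptotic variance $\sigma^2$ (Theorem~\ref{plug}).
\item Under geometric revision, $Z_n$ has non-Gaussian subsequential limits and obeys no CLT, whatever the normalization (Theorem~\ref{layer}).
\item The case $m_1=m_2$ is covered as well, by Theorems~\ref{main} and~\ref{plug} if the two thresholds have the same limit, and by Theorem~\ref{equal} otherwise.
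\end{enumerate}

We now describe the closest later work. Aletti, Ghiglietti and Vidyashankar \cite{AGV} proved consistency of the ARRU for all means, with bounded reinforcements. For $m_1=m_2$ they obtained a CLT on the event that $\lim Z_n$ lies strictly between the limiting thresholds, and they allowed for atoms at the endpoints. Berti, Crimaldi, Pratelli and Rigo \cite{BCPR} excluded such atoms when the barriers do not move and both colors receive the same bounded reinforcement. For the urn without thresholds, Zhang \cite{Zhang} proved the equal-means CLT with $2+\epsilon$ moments. None of these papers gives a CLT for $m_1\neq m_2$ with moving thresholds.

Several of our tools come from elsewhere. The last exit argument of Theorem~\ref{pointwise} follows the one used by Hu, Zhang and He \cite{HZH} for a discontinuous biased coin. The proof of Theorem~\ref{tracking} adapts Zinkevich's analysis of gradient descent against a moving comparator \cite{Zink}. Lemma~\ref{queue}(b) is Kingman's bound \cite{King}. Logarithmic growth rates were used for the RRU in \cite{ZHC}. The proof of Theorem~\ref{equal} combines a monotone coupling as in \cite{GVR}, the embedding of \cite{AK}, and a zero--one law argument as in \cite{BCPR}.

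\subsection{Applications to clinical trials}

In a response-adaptive trial the colors are treatments, $N_{1,n}/n$ is the fraction of patients given the first one, and the thresholds estimate a desired allocation. A designer needs the error of $N_{1,n}/n$ about that allocation, and would naturally update the estimates after each response. Our results cover this design. They also allow reinforcements that vanish or are unbounded, so that binary outcomes or survival times can be used without transformation.

\subsection{Structure of the paper}

Section~\ref{model} gives the model and states the results. Section~\ref{prelim} proves the law of large numbers and two bounds on the distance between the urn proportion and the threshold. Section~\ref{proofs} contains the remaining proofs. Section~\ref{final} lists what is left open.

\section{Model assumptions, notation and main results}\label{model}

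Let $\{\xi_{1,n}\}$, $\{\xi_{2,n}\}$ and $\{U_n\}$ be independent i.i.d.\ sequences, with $U_n$ uniform on $(0,1)$. Let $\{\F_n\}$ be a filtration such that $(U_n,\xi_{1,n},\xi_{2,n})$ is $\F_n$-measurable and independent of $\F_{n-1}$. The reinforcements are $D_{j,n}=u(\xi_{j,n})\ge0$, and $D_j$ denotes a generic copy. Throughout we assume
\[
0<m_j:=\E D_j<\infty,\qquad j=1,2.
\]
The thresholds are adapted sequences with $0\le\hr_{2,n}\le\hr_{1,n}\le1$. Starting from constants $Y_{1,0},Y_{2,0}>0$, put $Y_n=Y_{1,n}+Y_{2,n}$, $Z_{j,n}=Y_{j,n}/Y_n$, $Z_n=Z_{1,n}$ and
\begin{gather*}
X_{1,n+1}=1-X_{2,n+1}=\ind_{\{U_{n+1}\le Z_n\}},\qquad
W_{1,n}=\ind_{\{Z_n\le\hr_{1,n}\}},\qquad W_{2,n}=\ind_{\{Z_n\ge\hr_{2,n}\}},\\
I_{j,n+1}=X_{j,n+1}W_{j,n},\qquad Y_{j,n+1}=Y_{j,n}+I_{j,n+1}D_{j,n+1},\qquad N_{j,n}=\sum_{k=1}^nX_{j,k}.
\end{gather*}
The model is symmetric under exchange of the colors, and $W_{1,n}+W_{2,n}\ge1$. The thresholds that matter are
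\[
(\rho_n^-,\rho_n^+)=
\begin{cases}
(\hr_{1,n},\hr_{1,n})&\text{if }m_1>m_2,\\
(\hr_{2,n},\hr_{2,n})&\text{if }m_1<m_2,\\
(\hr_{2,n},\hr_{1,n})&\text{if }m_1=m_2.
\end{cases}
\]
Indeed, let $g_n=m_1W_{1,n}-m_2W_{2,n}$, and let $\gamma$ be the smallest nonzero number among $m_1$, $m_2$ and $|m_1-m_2|$. In each of the three cases,
\begin{equation}\label{sign}
g_n\le-\gamma\ \text{ if }Z_n>\rho_n^+,\qquad g_n\ge\gamma\ \text{ if }Z_n<\rho_n^-.
\end{equation}
Set $\hr_n=(\rho_n^-+\rho_n^+)/2$ and $\bar\rho_n=n^{-1}\sum_{k<n}\hr_k$. For $m_1\ne m_2$ this is the centering in \eqref{clt}.

We write $x_+=\max(x,0)$ and $\Delta x_k=x_k-x_{k-1}$. The letter $C$ denotes deterministic constants that may change from line to line. For random quantities, $O$ and $o$ hold almost surely, while $O_p$ and $o_p$ hold in probability.

\subsection{Law of large numbers}

We first extend the consistency results of \cite{GVR,AGV} to integrable reinforcements.

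\begin{thm}\label{lln}
Suppose that, for constants $\rho^-,\rho^+\in(0,1)$,
\begin{equation}\label{conv}
\rho_n^-\to\rho^-,\qquad\rho_n^+\to\rho^+\qquad a.s.
\end{equation}
Then $\rho^-\le\liminf Z_n\le\limsup Z_n\le\rho^+$ a.s., and there are constants $0<c_Y<C_Y$ such that, a.s., $c_Yn\le Y_n\le C_Yn$ for all large $n$. If $\rho^-=\rho^+=\rho$, then $Z_n\to\rho$ and $N_{1,n}/n\to\rho$ a.s.
\end{thm}

\subsection{Central limit theorem}

The standing assumption of this subsection is
\begin{equation}\tag{A}\label{A}
\rho_n^\pm\to\rho\in(0,1)\ \text{ a.s.},\qquad\sum_{k=1}^n(\rho_k^+-\rho_k^-)=o_p(\sqrt n).
\end{equation}
Its second half is automatic when $m_1\ne m_2$. Since the urn proportion moves by about $1/k$ at draw $k$, we measure the roughness of the thresholds by
\[
\K_n(\epsilon)=\min\Big\{\sum_{k=1}^n|\hr_k-r_k|\ :\ r\in\mathbb R^n,\ |r_{k+1}-r_k|\le\epsilon/k\ \text{ for }1\le k<n\Big\}.
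\]
The minimizer need not be adapted. The regularity condition on the thresholds and the tail condition on the reinforcements are
\begin{gather}
\K_n(\epsilon)=o_p(\sqrt n)\quad\text{for every }\epsilon>0,\tag{R}\label{R}\\
\lim_{x\to\infty}x^{4/3}\,\Pb(D_j>x)=0,\quad j=1,2.\tag{T}\label{T}
\end{gather}

\begin{thm}\label{main}
Under \eqref{A} and \eqref{R}, the following are equivalent:
\begin{enumerate}
\item[(i)] the tail condition \eqref{T};
\item[(ii)] $\sum_{k=1}^n|Z_k-\hr_k|=o_p(\sqrt n)$;
\item[(iii)] $\sqrt n\,(N_{1,n}/n-\bar\rho_n)\tod\Nor(0,\rho(1-\rho))$.
\end{enumerate}
\end{thm}

The equivalence is new even for fixed thresholds, where \eqref{R} is trivial. The exponent has a simple heuristic explanation. A reinforcement of size $x$ near time $n$ displaces $Z$ by about $x/n$ for about $x$ draws. It therefore shifts $N_{1,n}$ by about $x^2/n$, which is of order $\sqrt n$ when $x=n^{3/4}$.

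The next result shows that \eqref{R} is close to necessary for (ii), and that consistency of the thresholds is not enough for (iii).

\begin{prop}\label{thresholds}
Assume \eqref{A}.
\begin{enumerate}
\item[(a)] If \eqref{T} and (ii) hold, then $\K_n(\epsilon)=o_p(\sqrt n)$ for some $\epsilon>0$.
\item[(b)] Suppose that $\hr_n$ changes only at deterministic times $t_i$ with $\liminf t_{i+1}/t_i>1$, and let $J_i=|\hr_{t_i}-\hr_{t_i-1}|$. Then \eqref{R} is equivalent to $\K_n(\epsilon)=o_p(\sqrt n)$ for a single $\epsilon$, and also to
\begin{equation}\label{jumps}
\sum_{t_i\le n}t_iJ_i^2=o_p(\sqrt n).
\end{equation}
\item[(c)] Let $m_1>m_2$, $t_i=[q^i]$ with $q>1$, and $\hr_{1,n}=\min\{1,\rho+t_i^{-1/4}\}$ for $t_i\le n<t_{i+1}$. Then (iii) fails for all reinforcement laws satisfying \eqref{T}.
\end{enumerate}
\end{prop}

\begin{rem}
Let $m_1\ne m_2$ and let the thresholds change only at $t_i=[q^i]$. If $\E|\hr_{t_i}-\rho|=o(t_i^{-1/4})$, then \eqref{A} holds by the Borel--Cantelli lemma. So does \eqref{jumps}, because the square root of its left side has mean at most $\sum_{t_i\le n}t_i^{1/2}\E J_i=o(n^{1/4})$. The proof of \eqref{clt} in \cite{GVR} uses $\E|\hr_{t_i}-\rho|=O(t_i^{-1/2})$, so that setting is a special case of ours.
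\end{rem}

\subsection{Application to clinical trials (revisited)}

Let the law of $\xi_{j,n}$ have a vector parameter $\theta_j$, and let $\theta=(\theta_1,\theta_2)$ be interior to the parameter space. We say that \emph{condition} (P) holds when the following three requirements are met.
\begin{itemize}
\item The adapted estimators $\hat\theta_n=(\hat\theta_{1,n},\hat\theta_{2,n})$ satisfy
\[
\hat\theta_{j,n}=\theta_j+\frac1{N_{j,n}}\sum_{k=1}^nX_{j,k}\psi_j(\xi_{j,k})+o(N_{j,n}^{-1/2})\quad a.s.,
\]
where $\psi_j(\xi_{j,1})$ is centered with finite covariance matrix $\Gamma_j$.
\item The functions $f_1\ge f_2$ take values in $[0,1]$, are differentiable at $\theta$, and satisfy $\rho_j:=f_j(\theta)\in(0,1)$.
\item For $n\ge1$, $\hr_{j,n}=f_j(\hat\theta_{\kappa(n)})$, where $\kappa$ is deterministic and nondecreasing, $1\le\kappa(n)\le n$, and $\inf_n\kappa(n)/n>0$.
\end{itemize}
The first requirement is the usual one in this area \cite{HZH}. The third covers revision at every draw ($\kappa(n)=n$), in batches, and at geometric times.

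Let $f=f_1$ if $m_1\ge m_2$ and $f=f_2$ otherwise. Write $\nabla_j$ for the gradient of $f$ in $\theta_j$ at $\theta$, and set
\[
\rho=f(\theta),\qquad
\sigma^2=\frac{\nabla_1^{\top}\Gamma_1\nabla_1}{\rho}+\frac{\nabla_2^{\top}\Gamma_2\nabla_2}{1-\rho},\qquad
v_n=\frac1n\sum_{k=1}^n\frac{2k-1}{\kappa(k)}.
\]

\begin{thm}\label{plug}
Assume {\rm(P)}, and that $m_1\ne m_2$ or $\rho_1=\rho_2$. Then \eqref{A} and \eqref{R} hold, and so do the following statements.
\begin{enumerate}
\item[(a)] Condition \eqref{T} is necessary and sufficient for
\[
\frac{\sqrt n\,(N_{1,n}/n-\rho)}{\sqrt{\rho(1-\rho)+v_n\sigma^2}}\tod\Nor(0,1).
\]
\item[(b)] If $\kappa(n)/n\to1$, then $\sqrt n(Z_n-\rho)\tod\Nor(0,\sigma^2)$, whether or not \eqref{T} holds. If it does hold, then
\[
\sqrt n\begin{pmatrix}N_{1,n}/n-\rho\\ Z_n-\rho\end{pmatrix}\tod
\Nor\left(0,\begin{bmatrix}\rho(1-\rho)+2\sigma^2&\sigma^2\\ \sigma^2&\sigma^2\end{bmatrix}\right).
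\]
\end{enumerate}
\end{thm}

\begin{rem}
The variance $\rho(1-\rho)+2\sigma^2$ is that of the design which assigns the first treatment with probability $\hr_n$ \cite{MPG}. For revision at the times $[q^i]$, summing a geometric series gives $v_n=n/\kappa(n)+q\kappa(n)/n+o(1)$. This oscillates between $2\sqrt q$ and $1+q$. So when $\sigma>0$, geometric revision makes the allocation strictly more variable, and $\sqrt n(N_{1,n}/n-\rho)$ has no limit law.
\end{rem}

We next answer the question of \cite[Section 4.5]{GVR}. The urn needs of order $\sqrt n$ draws to absorb a revision, and its law during that period is not Gaussian.

\begin{thm}\label{layer}
Assume {\rm(P)} with $m_1>m_2$ and $\rho_2<\rho_1$, and let $\kappa(n)=t_i:=[q^i]$ for $t_i\le n<t_{i+1}$. Suppose that $t_i\le n_i<t_{i+1}$ and $(n_i-t_i)/\sqrt{t_i}\to s\in[0,\infty]$ along a sequence of indices $i$. Along that sequence,
\[
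\sqrt{t_i}\,(Z_{n_i}-\rho)\tod\sigma G+\phi_s\big(\sigma\sqrt{q-1}\,G'\big),
\]
where $G,G'$ are independent standard normal variables, $\phi_\infty=0$, and
\[
\phi_s(x)=\big(x-\rho(1-\rho)s\big)_+-\Big(-x-\rho(1-\rho)\frac{m_1-m_2}{m_2}\,s\Big)_+,\qquad s<\infty.
\]
If $\sigma>0$, the limit is Gaussian only for $s\in\{0,\infty\}$, and no deterministic centering and scaling of $Z_n$ has a nondegenerate limit law.
\end{thm}

The subsequences treated in \cite{GVR} correspond to $s=0$ and $s=\infty$. The remaining regime is that of equal means and separated thresholds.

\begin{thm}\label{equal}
Let $m_1=m_2=m$ and $\E D_j^2<\infty$. Suppose that $\hr_{j,n}\to\rho_j$ a.s., where $0<\rho_2<\rho_1<1$, and that
\begin{equation}\label{rootn}
\max_{n/2\le k\le n}|\hr_{j,k}-\rho_j|=O_p(n^{-1/2}),\qquad j=1,2.
\end{equation}
These conditions on the thresholds hold under {\rm(P)} when $\rho_2<\rho_1$. Then $Z_n\to Z_\infty$ a.s., $\Pb(\rho_2<Z_\infty<\rho_1)=1$, and
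\[
\sqrt n\begin{pmatrix}N_{1,n}/n-Z_\infty\\ Z_n-Z_\infty\end{pmatrix}\tod
\Nor\left(0,Z_\infty(1-Z_\infty)\begin{bmatrix}1+2\Sigma&1+\Sigma\\1+\Sigma&1+\Sigma\end{bmatrix}\right)\quad\text{stably},
\]
where $\Sigma=\{(1-Z_\infty)\Var D_1+Z_\infty\Var D_2\}/m^2$.
\end{thm}

The diagonal entries are those found in \cite{AGV,Zhang}. The main new point is that the boundary event, on which \cite{AGV} gives no limit law, is null.

\section{Growth of the urn and related estimates}\label{prelim}

Three classical facts will be used repeatedly.
\begin{itemize}
\item \emph{L\'evy's extension of the Borel--Cantelli lemma} \cite[\S12.15]{Will}. A sum of adapted indicators and the sum of their conditional probabilities a.s.\ diverge together, and their ratio then tends to one.
\item \emph{Optional skipping} \cite[Chapter III]{Doob}. If the decision to select $\xi_{j,k}$ is $\sigma(\F_{k-1},U_k)$-measurable, the selected variables form an i.i.d.\ sequence with the original law, or an initial segment of one.
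\item \emph{The martingale CLT} \cite[Corollary 3.1]{HH}. Consider a square-integrable martingale array with respect to $\{\F_k\}$. If the conditional Lindeberg condition holds and the sums of conditional variances converge in probability to $\eta^2$, then the row sums converge stably to $\Nor(0,\eta^2)$.
\end{itemize}

\subsection{Linear growth}

Whatever the thresholds are, the strong law gives
\begin{equation}\label{upper}
\limsup_n Y_n/n\le m_1+m_2,\qquad\text{hence}\qquad\sum_n1/Y_n=\infty\quad a.s.
\end{equation}
Let $L_{j,n}=\sum_{k=1}^nI_{j,k}$ count the draws at which color $j$ is reinforced, and let $\Lambda_{j,n}=\sum_{k<n}Z_{j,k}W_{j,k}$ be its compensator.

\begin{lem}\label{growth}
Under \eqref{conv}, a.s.\ $\Lambda_{j,n}\to\infty$ and $Y_{j,n}\sim m_jL_{j,n}\sim m_j\Lambda_{j,n}$ for $j=1,2$.
\end{lem}

\begin{proof}
By the first two facts above, the equivalences hold on $\{\Lambda_{j,\infty}=\infty\}$, and $Y_{j,n}$ is eventually constant on the complement. Since $Z_{j,k}\ge Y_{j,0}/Y_k$ and $W_{1,k}+W_{2,k}\ge1$, \eqref{upper} shows that at least one compensator diverges. If only the second diverged, then $Z_n\to0$. As $\hr_{1,n}\ge\rho_n^-\to\rho^->0$, we would have $W_{1,n}=1$ eventually. By \eqref{upper} the first compensator would then diverge too, a contradiction. The other case is symmetric.
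\end{proof}

\begin{proof}[Proof of Theorem~\ref{lln}]
Let $\ell_n=\log\{m_1\Lambda_{1,n}/(m_2\Lambda_{2,n})\}$. By Lemma~\ref{growth}, $\Delta\Lambda_{j,n+1}/\Lambda_{j,n}=(m_j+o(1))W_{j,n}/Y_n$, and so
\[
\ell_n=\log\frac{Z_n}{1-Z_n}+o(1),\qquad \ell_{n+1}-\ell_n=\frac{g_n+o(1)}{Y_n}.
\]
Fix $x>\log\{\rho^+/(1-\rho^+)\}$. By \eqref{sign}, for large $n$ the inequality $\ell_n>x$ forces $\ell_{n+1}-\ell_n\le-\gamma/(2Y_n)$. The increments tend to zero and $\sum1/Y_n=\infty$, so $\limsup\ell_n\le x$. Thus $\limsup Z_n\le\rho^+$, and the lower bound is symmetric.

The upper bound on $Y_n$ is \eqref{upper}. The lower bound follows from Lemma~\ref{growth} and $\Delta\Lambda_{1,k+1}+\Delta\Lambda_{2,k+1}\ge\min(Z_k,1-Z_k)$. Finally,
\begin{equation}\label{M}
M_n:=N_{1,n}-\sum_{k<n}Z_k
\end{equation}
is a martingale with bounded increments, so $M_n=o(n)$.
\end{proof}

\subsection{Comparison with a queue}

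We now isolate the effect of large reinforcements. For a real sequence $\chi$, let
\[
\mathcal Q_k(\chi)=\max_{0\le l\le k}\sum_{i=l+1}^k\chi_i .
\]
This is the workload of a queue. It satisfies Lindley's recursion $\mathcal Q_k=(\mathcal Q_{k-1}+\chi_k)_+$, and in particular $\chi_k\le\Delta\mathcal Q_k$.

Fix $\rho\in(0,1)$ and put $c=\gamma\rho(1-\rho)/5$. Choose $0<\delta<\min(\rho,1-\rho)$ so small, and $A$ so large, that $\E(D_j-A)_+\le c/2$ and, for $|z-\rho|\le\delta$,
\begin{equation}\label{choice}
\begin{aligned}
\big|(1-\rho\pm\delta)\,z\,\E(D_1\wedge A)-\rho(1-\rho)m_1\big|&\le c/2,\\
\big|(\rho\pm\delta)(1-z)\,\E(D_2\wedge A)-\rho(1-\rho)m_2\big|&\le c/2.
\end{aligned}
\end{equation}
Let $Q_{j,k}=\mathcal Q_k(\chi)$ for $\chi_i=(D_{j,i}-A)_+-c$. This process depends only on the sequence $\{D_{j,i}\}_i$, and
\begin{equation}\label{sums}
\sum_{i=l+1}^kD_{j,i}\le(A+c)(k-l)+Q_{j,k},\qquad 0\le l\le k.
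\end{equation}
Let $Q^x_{j,k}$ be defined in the same way from $D_{j,i}\ind_{\{D_{j,i}<x\}}$.

\begin{lem}\label{queue}
\begin{enumerate}
\item[(a)] $Q_{j,k}=O_p(1)$.
\item[(b)] $\E Q^x_{j,k}\le c+c^{-1}\E[D_j^2;D_j<x]$ for all $k$ and $x$.
\item[(c)] Under \eqref{T}, $\sum_{k=1}^nQ_{j,k}/k=o_p(\sqrt n)$.
\end{enumerate}
\end{lem}

\begin{proof}
For i.i.d.\ inputs, time reversal shows that $\mathcal Q_k$ has the law of the maximum of the first $k$ steps of a random walk. Here the walk has negative mean, which gives (a).

For the truncated inputs, $\E\chi_1\le-c/2$ and $\E\chi_1^2\le c^2+\E[D_j^2;D_j<x]$. The recursion gives
\[
\E\mathcal Q_k^2\le\E\mathcal Q_{k-1}^2-c\,\E\mathcal Q_{k-1}+\E\chi_1^2 .
\]
So the Ces\`aro means of the nondecreasing sequence $\E\mathcal Q_k$ are at most $\E\chi_1^2/c$, which gives (b).

For (c), let $x_k=k^{1/2}n^{1/4}$. By \eqref{T}, uniformly in $k\le n$ as $n\to\infty$,
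\[
\Pb(D_j\ge x_k)=o(k^{-2/3}n^{-1/3}),\qquad \E[D_j^2;D_j<x_k]=o(x_k^{2/3})=o(k^{1/3}n^{1/6}).
\]
By the first estimate, with probability tending to one $D_{j,k}<x_k$ for all $k\le n$. On that event $Q_{j,k}=Q_{j,k}^{x_k}$ for all $k\le n$. By the second estimate and (b), $\sum_{k\le n}\E Q_{j,k}^{x_k}/k=o(\sqrt n)$.
\end{proof}

The next lemma is a pathwise drift inequality. Note that each direction involves the large reinforcements of one color only.

\begin{lem}\label{drift}
There are processes $P_k^\pm\ge0$ with $\sup_k\E P_k^\pm<\infty$ that have the following property. Put $B_k^+=Q_{1,k}+P_k^+$, $B_k^-=Q_{2,k}+P_k^-$ and $C_0=5c+m_1+m_2$. Whenever $|Z_k-\rho|\le\delta$ and $|r-\rho|\le\delta$,
\begin{align}
(1-r)\Delta Y_{1,k+1}-r\Delta Y_{2,k+1}&\le-2c+C_0\ind_{\{Z_k\le\rho_k^+\}}+\Delta B^+_{k+1},\label{drift+}\\
r\Delta Y_{2,k+1}-(1-r)\Delta Y_{1,k+1}&\le-2c+C_0\ind_{\{Z_k\ge\rho_k^-\}}+\Delta B^-_{k+1}.\notag
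\end{align}
\end{lem}

\begin{proof}
By symmetry it suffices to prove \eqref{drift+}. Its left side is at most $\zeta_{k+1}+(D_{1,k+1}-A)_+$, where
\[
\zeta_k=(1-\rho+\delta)I_{1,k}(D_{1,k}\wedge A)-(\rho-\delta)I_{2,k}(D_{2,k}\wedge A).
\]
By \eqref{choice} and \eqref{sign},
\[
\E[\zeta_{k+1}|\F_k]\le\rho(1-\rho)g_k+c\le-4c+C_0\ind_{\{Z_k\le\rho_k^+\}}.
\]
Let $\tilde\zeta_k=\zeta_k-\E[\zeta_k|\F_{k-1}]$ and $P_k^+=\mathcal Q_k(\tilde\zeta-c)$. Then $\tilde\zeta_{k+1}\le c+\Delta P^+_{k+1}$ and $(D_{1,k+1}-A)_+\le c+\Delta Q_{1,k+1}$, which gives \eqref{drift+}. Since $|\tilde\zeta_k|\le2A$, Azuma's inequality yields
\[
\Pb(P_k^+>y)\le\sum_{l\ge1}e^{-(y+cl)^2/(8A^2l)}\le Ce^{-cy/(4A^2)}.\qedhere
\]
\end{proof}

\subsection{Two bounds on the distance to the threshold}

Put $\epsilon_0=c/(2C_Y)$. The first bound is summed over time and will be used for $N_{1,n}$.

\begin{thm}\label{tracking}
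Under \eqref{A},
\begin{align}
\sum_{k=1}^n\Big(Z_k-\hr_k-\frac{Q_{1,k}}{c_Yk}\Big)_+&\le C\K_n(\epsilon_0)+o_p(\sqrt n),\label{track+}\\
\sum_{k=1}^n\Big(\hr_k-Z_k-\frac{Q_{2,k}}{c_Yk}\Big)_+&\le C\K_n(\epsilon_0)+o_p(\sqrt n).\label{track-}
\end{align}
If $\{\hr_k;k\ge1\}$ is nonincreasing, the term $C\K_n(\epsilon_0)$ can be omitted from \eqref{track-}.
\end{thm}

\begin{proof}
Let $k_0\ge1$ be an a.s.\ finite time from which on $c_Yk\le Y_k\le C_Yk$ and $Z_k,\rho_k^\pm\in[\rho-\delta,\rho+\delta]$. Take any $r_1,\dots,r_n$ with $r_{k+1}-r_k\ge-\epsilon_0/k$, and set $r_{n+1}=r_n$. Projecting $r$ on $[\rho-\delta,\rho+\delta]$ keeps this constraint and does not increase $|\hr_k-r_k|$ for $k\ge k_0$. So we may assume that $r$ lies in that interval.

Let $V_k=Y_k(Z_k-r_k)-B_k^+$. For $k_0\le k\le n$, Lemma~\ref{drift} gives
\begin{align*}
V_{k+1}-V_k&=(1-r_k)\Delta Y_{1,k+1}-r_k\Delta Y_{2,k+1}-Y_{k+1}(r_{k+1}-r_k)-\Delta B_{k+1}^+\\
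&\le-c+C_0\ind_{\{Z_k\le\rho_k^+\}}=:d_k.
\end{align*}
Hence $(V_{k+1})_+^2\le((V_k)_++d_k)^2$. On $\{Z_k\le\rho_k^+\}$ we have $(V_k)_+\le C_Yk(\rho_k^+-r_k)_+$. Therefore
\[
(V_{k+1})_+^2\le(V_k)_+^2-2c(V_k)_++2C_0C_Yk(\rho_k^+-r_k)_++C_0^2.
\]
Divide by $k$, bound $(V_{k+1})_+^2/k$ below by $(V_{k+1})_+^2/(k+1)$, and telescope:
\[
2c\sum_{k=k_0}^n\frac{(V_k)_+}k\le Y_{k_0}^2+2C_0C_Y\sum_{k=k_0}^n(\rho_k^+-r_k)_++C_0^2(1+\log n).
\]
Now $(\rho_k^+-r_k)_+\le|\hr_k-r_k|+\rho_k^+-\rho_k^-$ and
\[
Z_k-\hr_k\le\frac{(V_k)_++Q_{1,k}+P_k^+}{c_Yk}+|\hr_k-r_k|.
\]
Since $\sum_{k\le n}P_k^+/k=O_p(\log n)$, minimizing over $r$ proves \eqref{track+}. The proof of \eqref{track-} is symmetric and needs only $r_{k+1}-r_k\le\epsilon_0/k$. This allows the choice $r=\hr$ when $\hr$ is nonincreasing.
\end{proof}

The second bound concerns a single time and will be used for $Z_n$. Let
\[
\omega_n^\pm=\max_{n/2\le k\le n}\big\{n|\rho_n^\pm-\rho_k^\pm|-\epsilon_0(n-k)\big\}\ge0.
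\]

\begin{thm}\label{pointwise}
Assume \eqref{conv}, and take $\rho=\rho^+$ in the definition of $c$. On the event $\{Z_n\to\rho^+\}$,
\[
n(Z_n-\rho_n^+)\le C\omega_n^++O_p(1).
\]
Symmetrically, with $\rho=\rho^-$, we have $n(\rho_n^--Z_n)\le C\omega_n^-+O_p(1)$ on $\{Z_n\to\rho^-\}$.
\end{thm}

\begin{proof}
We work on $\{Z_n\to\rho\}$, with $n$ so large that the bounds defining $k_0$ above hold for $Y_k$, $Z_k$ and $\rho_k^+$ when $k\ge n/2$. Recall that $B_n^+=O_p(1)$.

Suppose first that $Z_k>\rho_k^+$ for all $k\in[n/2,n]$. Summing \eqref{drift+} over this range with $r=\rho$ gives $B_n^+\ge cn-o(n)$. So this case has vanishing probability.

Otherwise let $\tau$ be the last $k\in[n/2,n]$ with $Z_k\le\rho_k^+$. Summing \eqref{drift+} from $\tau$ to $n-1$ with $r=\rho_\tau^+$ gives
\[
Y_n(Z_n-\rho_\tau^+)\le C_0-2c(n-\tau)+B_n^+.
\]
Thus $Y_n(Z_n-\rho_n^+)\le C_0+B_n^++C_Y\omega_n^+$, and it remains to use $Y_n\ge c_Yn$.
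\end{proof}

\section{Proofs of the main results}\label{proofs}

With $M_n$ as in \eqref{M}, we have
\begin{equation}\label{decomp}
N_{1,n}-n\bar\rho_n=M_n+R_n,\qquad R_n:=\sum_{k<n}(Z_k-\hr_k).
\end{equation}
Here $\E M_n^2\le n/4$. Under \eqref{A}, Theorem~\ref{lln} and the martingale CLT give $M_n/\sqrt n\tod\Nor(0,\rho(1-\rho))$.

\subsection{Proof of the central limit theorem}

The necessity of \eqref{T} comes from the following proposition, whose proof we postpone briefly.

\begin{prop}\label{necessity}
Assume \eqref{A} and \eqref{R}. If there is a constant $C$ such that
\begin{equation}\label{tailR}
\limsup_n\Pb(|R_n|>K\sqrt n)\le C/K^2\qquad\text{for all }K>0,
\end{equation}
then \eqref{T} holds.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{tracking} and Lemma~\ref{queue}(c) show that (i) implies (ii). By \eqref{decomp}, (ii) implies (iii). If (iii) holds, then \eqref{decomp} and Chebyshev's inequality, applied to $M_n$ and to the normal limit, give \eqref{tailR}. Then (i) follows from Proposition~\ref{necessity}.
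\end{proof}

\begin{proof}[Proof of Proposition~\ref{necessity}]
Suppose that \eqref{T} fails. We shall show that, with probability of order $p$, one large reinforcement moves $R$ by at least a multiple of $p^{-3/2}\sqrt n$, and that the other color cannot cancel this.

\emph{Step 1: choice of scale.} Let $F(x)=\max_j\Pb(D_j\ge x)$. There are $b>0$ and a sequence $x'\to\infty$ with $x'^{4/3}F(x')\ge b$. Let $x$ maximize the upper semicontinuous function $y^{3/2}F(y)$ on $[0,x']$; this is the device of P\'olya peaks. Since $x^{3/2}F(x)\ge bx'^{1/6}$ and $x\le x'$, we have $x\to\infty$ and
\begin{equation}\label{peak}
x^{4/3}F(x)\ge b,\qquad \E[D_j^2;D_j<x]\le\int_0^x2yF(y)\,dy\le4x^2F(x).
\end{equation}
After passing to a subsequence and exchanging colors if necessary, $F(x)=\Pb(D_1\ge x)$. All limits below are taken along this sequence.

Fix $p\in(0,1)$ and let $n=[p/F(x)]$. Then $nF(x)\to p$, and $x=o(n)$ because $D_1$ is integrable. By \eqref{peak},
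\begin{equation}\label{scale}
x^2/n\ge(b/p)^{3/2}\sqrt n.
\end{equation}
The constants $c_1,c_2,\beta,\lambda,C$ below do not depend on $p$.

\emph{Step 2: a favorable event.} Let
\[
\mathcal E_1=\{I_{1,s}=1\text{ and }D_{1,s}\ge x\text{ for some }s\in(2n,3n]\},\qquad
\mathcal E_2=\Big\{\sum_{k=1}^{4n}Q_{2,k}>\lambda x^2\Big\},
\]
where $\lambda>0$ is chosen in Step 3. By Lemma~\ref{growth} and $Z_k\to\rho$,
\begin{align*}
Y_{3n}-Y_{2n}&\ge\min(m_1,m_2)\min(\rho,1-\rho)\,n-o(n),\\
m_1(L_{1,3n}-L_{1,2n})&=\rho(Y_{3n}-Y_{2n})+o(n).
\end{align*}
So there is $c_1>0$ such that, a.s., $L_{1,3n}-L_{1,2n}\ge c_1n$ eventually. The red reinforcements used after time $2n$ are i.i.d., and hence $\liminf\Pb(\mathcal E_1)\ge1-e^{-c_1p}$.

By Lemma~\ref{queue}(b), \eqref{peak} and \eqref{scale},
\[
\Pb(\mathcal E_2)\le4nF(x)+\frac{4n\{c+4x^2F(x)/c\}}{\lambda x^2}\le Cp+o(1).
\]
The event $\mathcal E_1$ is contained in $\{\max_{2n<s\le3n}D_{1,s}\ge x\}$, which has probability at most $p$ and is independent of $\mathcal E_2$. Consequently
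\begin{equation}\label{good}
\liminf\Pb(\mathcal E_1\setminus\mathcal E_2)\ge1-e^{-c_1p}-Cp^2.
\end{equation}

\emph{Step 3: the displacement.} We work on $\mathcal E_1\setminus\mathcal E_2$, with $s$ as in the definition of $\mathcal E_1$. After discarding an event of vanishing probability, $c_Yk\le Y_k\le C_Yk$ and $|Z_k-\rho|\le\delta$ for all $k\ge n$. We use the identity
\begin{equation}\label{incr}
\Delta Z_l=\frac{(1-Z_{l-1})\Delta Y_{1,l}-Z_{l-1}\Delta Y_{2,l}}{Y_l}.
\end{equation}
Put $c_2=(1-\rho-\delta)/(3C_Y)$. Choose $\beta>0$ with $\beta\{1+(A+c)/c_Y\}\le c_2/2$, and let $h=[\beta x]=o(n)$. For $s-h\le k<s$, \eqref{incr} and \eqref{sums} give
\[
n(Z_{k+h}-Z_k)\ge c_2x-\frac{(A+c)h+Q_{2,k+h}}{c_Y}.
\]
Let $r$ attain $\K_{4n}(1)$. Then $n|r_{k+h}-r_k|\le h$, and so
\[
n\big(|Z_k-r_k|+|Z_{k+h}-r_{k+h}|\big)\ge\frac{c_2x}2-\frac{Q_{2,k+h}}{c_Y}.
\]
The $2h$ indices that occur as $k$ ranges over $[s-h,s)$ are distinct and lie in $[n,4n)$. Summing, and using \eqref{R},
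\[
\sum_{k=n}^{4n-1}|Z_k-\hr_k|\ge\frac{c_2hx}{2n}-\frac{\lambda x^2}{c_Yn}-o_p(\sqrt n).
\]
On the other hand, \eqref{track-} gives
\[
\sum_{k=n}^{4n-1}(\hr_k-Z_k)_+\le\frac{\lambda x^2}{c_Yn}+o_p(\sqrt n).
\]
Take $\lambda=c_Yc_2\beta/12$. Subtracting twice the last inequality from the previous one, and using \eqref{scale}, we obtain
\[
R_{4n}-R_n\ge\Big(\frac{c_2\beta}4-o_p(1)\Big)\frac{x^2}n.
\]

\emph{Step 4: conclusion.} By \eqref{scale} and \eqref{good},
\[
\liminf\Pb\Big(R_{4n}-R_n>\frac{c_2\beta}8\Big(\frac bp\Big)^{3/2}\sqrt n\Big)\ge1-e^{-c_1p}-Cp^2.
\]
By \eqref{tailR} the left side is at most $Cp^3$. This is impossible for small $p$.
\end{proof}

\subsection{Proof of Proposition~\ref{thresholds}}

\begin{proof}
(a) We smooth the urn by letting
\[
\tilde Y_{j,k}=\min_{0\le l\le k}\{Y_{j,l}+(A+c)(k-l)\}.
\]
The increments of $\tilde Y_j$ lie in $[0,A+c]$, and $0\le Y_{j,k}-\tilde Y_{j,k}\le Q_{j,k}$ by \eqref{sums}. By Theorem~\ref{lln}, $\liminf\tilde Y_{j,k}/k$ exceeds a positive constant. Hence $r_k=\tilde Y_{1,k}/(\tilde Y_{1,k}+\tilde Y_{2,k})$ satisfies $|r_{k+1}-r_k|\le\epsilon_1/k$ eventually, for a deterministic $\epsilon_1$. Also
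\[
Y_k|Z_k-r_k|=\big|(1-r_k)(Y_{1,k}-\tilde Y_{1,k})-r_k(Y_{2,k}-\tilde Y_{2,k})\big|\le Q_{1,k}+Q_{2,k}.
\]
Make $r$ constant on an initial segment. Under \eqref{T}, Lemma~\ref{queue}(c) then gives
\begin{equation}\label{converse}
\K_n(\epsilon_1)\le\sum_{k=1}^n|Z_k-\hr_k|+o_p(\sqrt n),
\end{equation}
which proves (a).

(b) It suffices to show that, for every $\epsilon>0$,
\begin{equation}\label{twosided}
\K_n(\epsilon)\le\frac2\epsilon\sum_{t_i\le n}t_iJ_i^2+O(\log n),\qquad
\K_{2n}(\epsilon)\ge\frac1{8\epsilon}\sum_{t_i\le n}t_iJ_i^2-O(\log n).
\end{equation}
There are $O(\log n)$ revision times up to $n$, and $J_i\to0$ a.s. For the first inequality, replace the jump at $t_i$ by a linear ramp of $\lceil2t_iJ_i/\epsilon\rceil=o(t_i)$ steps. For large $i$ these ramps are disjoint and satisfy the slope constraint, and each costs at most $2t_iJ_i^2/\epsilon+1$.

For the second inequality, let $h_i=[t_iJ_i/(4\epsilon)]=o(t_i)$. For large $i$ the windows $[t_i-h_i,t_i+h_i)$ are disjoint and contain no other revision time. If $r$ is admissible and $t_i-h_i\le k<t_i$, then $|r_{k+h_i}-r_k|\le J_i/2$. Hence
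\[
|\hr_k-r_k|+|\hr_{k+h_i}-r_{k+h_i}|\ge J_i/2,
\]
and the window costs at least $h_iJ_i/2\ge t_iJ_i^2/(8\epsilon)-1$.

(c) Here $J_i$ is of exact order $t_i^{-1/4}$. By \eqref{twosided} and \eqref{converse}, there is $c_3>0$ with $\sum_{k\le n}|Z_k-\hr_k|\ge(c_3-o_p(1))\sqrt n$. Since $\hr$ is nonincreasing, Theorem~\ref{tracking} and Lemma~\ref{queue}(c) give $\sum_{k\le n}(\hr_k-Z_k)_+=o_p(\sqrt n)$. Thus $R_n\ge(c_3-o_p(1))\sqrt n$. By \eqref{decomp}, this is incompatible with (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{plug}}\label{plugproof}

\begin{proof}
\emph{Step 1: expansion of the thresholds.} Assume only (P) for the moment. By \eqref{upper}, $\sum_kZ_{j,k}=\infty$, so $N_{j,n}\to\infty$. Optional skipping gives $\hat\theta_n\to\theta$, and hence $\hr_{j,n}\to\rho_j$ a.s. By Theorem~\ref{lln} and \eqref{M}, $\liminf N_{j,n}/n>0$. Let
\[
H_n=\frac1{\sqrt n}+\frac1n\sum_{j=1}^2\max_{k\le n}\Big\|\sum_{l=1}^kX_{j,l}\psi_j(\xi_{j,l})\Big\|.
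\]
Then $\hat\theta_{\kappa(n)}-\theta=O(H_n)$ and $\max_{n/2\le k\le n}H_k\le2H_n$. By Doob's inequality, $\E H_n\le Cn^{-1/2}$. This proves \eqref{rootn}.

Now assume $m_1\ne m_2$ or $\rho_1=\rho_2$, so that $Z_n$ and $N_{1,n}/n$ tend to $\rho$. If $\rho_1=\rho_2$, then $f_1-f_2$ has a minimum at $\theta$, and the two gradients agree there. In all cases, therefore,
\begin{equation}\label{expansion}
\rho_n^\pm=\rho+\alpha_n+o(H_n),\qquad\alpha_n:=\frac{S_{\kappa(n)}}{\kappa(n)},
\end{equation}
where $S_n$ is the martingale with increments
\[
\Delta S_l=\frac{X_{1,l}\nabla_1^\top\psi_1(\xi_{1,l})}{\rho}+\frac{X_{2,l}\nabla_2^\top\psi_2(\xi_{2,l})}{1-\rho}.
\]
Their conditional variances are bounded and tend to $\sigma^2$ a.s. Since $\sum_{k\le n}H_k=O_p(\sqrt n)$, the absolute remainders in \eqref{expansion} sum to $o_p(\sqrt n)$. In particular \eqref{A} holds.

\emph{Step 2: condition \eqref{R}.} Given $n$, put $h=[n^{3/4}]$ and $r_k=\rho+h^{-1}\sum_{l=1}^h\alpha_{k+l}$. The martingale strong law gives $\alpha_k=O(k^{-1/3})$, so
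\[
\max_{k\le n}k|r_{k+1}-r_k|=O(n^{2/3}/h)\to0\quad a.s.
\]
Thus $r$ is admissible for $\K_n(\epsilon)$ when $n$ is large. Orthogonality of the increments gives
\[
\E(S_k/k-S_l/l)^2\le C(1/k-1/l),\qquad k\le l.
\]
By the Cauchy--Schwarz inequality and summation by parts,
\begin{align*}
\E\sum_{k=1}^n|\rho+\alpha_k-r_k|&\le C\sum_{k=1}^n\Big(\frac1{\kappa(k)}-\frac1{\kappa(k+h)}\Big)^{1/2}\\
&\le C\Big(\sum_{k=1}^n\frac1k\Big)^{1/2}\Big(\sum_{k=1}^n\frac{\min(k,h)}{\kappa(k)}\Big)^{1/2}=O(\sqrt h\log n).
\end{align*}
This is $o(\sqrt n)$, which proves \eqref{R}.

\emph{Step 3: part (a).} By \eqref{decomp} and \eqref{expansion},
\begin{equation}\label{linear}
N_{1,n}-n\rho=M_n+\sum_{l=1}^nw_{n,l}\Delta S_l+R_n+o_p(\sqrt n),\qquad
w_{n,l}=\sum_{k\le n:\ \kappa(k)\ge l}\frac1{\kappa(k)}.
\end{equation}
The weights satisfy
\[
\max_lw_{n,l}=O(\log n),\qquad\sum_lw_{n,l}=n,\qquad
\sum_lw_{n,l}^2=\sum_{k,k'\le n}\frac1{\kappa(\max(k,k'))}=nv_n,
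\]
and $v_n$ is bounded. Moreover $\E[\Delta M_l\Delta S_l|\F_{l-1}]=0$. So the conditional variances of the martingale part of \eqref{linear} sum to $n\{\rho(1-\rho)+v_n\sigma^2\}+o(n)$. The Lindeberg condition holds because the $|\Delta S_l|$ are dominated by i.i.d.\ square-integrable variables.

Under \eqref{T}, Theorem~\ref{main} gives $R_n=o_p(\sqrt n)$, and the asserted limit follows from the martingale CLT. Conversely, the martingale part has second moment $O(n)$. So the asserted limit implies \eqref{tailR}, and hence \eqref{T}.

\emph{Step 4: part (b).} Let $n\to\infty$ along any sequence on which
\begin{equation}\label{calm}
\kappa(n-[K\sqrt n])/\kappa(n)\to1\qquad\text{for every }K>0.
\end{equation}
By \eqref{rootn}, the terms with $n-k>K\sqrt n$ in the definition of $\omega_n^\pm$ are all negative, with probability close to one when $K$ is large. By \eqref{expansion}, \eqref{calm} and Doob's inequality, $|\rho_n^\pm-\rho_k^\pm|=o_p(n^{-1/2})$ uniformly over the remaining $k$. Hence $\omega_n^\pm=o_p(\sqrt n)$, and Theorem~\ref{pointwise} yields
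\begin{equation}\label{Zexp}
Z_n=\rho+\alpha_n+o_p(n^{-1/2})
\end{equation}
along the sequence. This did not use \eqref{T}.

If $\kappa(n)/n\to1$, then \eqref{calm} holds along all integers, $v_n\to2$, and $Z_n-\rho=S_n/n+o_p(n^{-1/2})$. The martingale CLT gives the limit of $Z_n$. Applied to linear combinations with \eqref{linear}, it gives the joint limit, the covariance being $\sigma^2n^{-1}\sum_lw_{n,l}=\sigma^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{layer}}

\begin{proof}
Write $t=t_i$ and $n=n_i$. By \eqref{expansion} and the martingale CLT,
\begin{equation}\label{pair}
\sqrt t\,(\hr_t-\rho,\ \hr_{t-1}-\hr_t)\tod\sigma(G,\sqrt{q-1}\,G').
\end{equation}
If $s=\infty$, then \eqref{calm} holds along $n_i$, and the result follows from \eqref{Zexp}.

Let $s<\infty$. Condition \eqref{calm} holds along $t_i-1$, and $\Delta Z_t=O_p(1/t)$ by \eqref{incr}. So $Z_t=\hr_{t-1}+o_p(t^{-1/2})$. Since $\rho_2<\rho$, eventually $W_{2,k}=1$. Lemma~\ref{growth} then gives $Y_{2,k}\sim m_2(1-\rho)k$, and so $Y_k\sim m_2k$. Put $T_k=Y_k(Z_k-\hr_t)$ for $t\le k\le n$. Then
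\begin{equation}\label{start}
T_t=m_2t(\hr_{t-1}-\hr_t)+o_p(\sqrt t).
\end{equation}
With $\beta_-=\rho(1-\rho)m_2$ and $\beta_+=\rho(1-\rho)(m_1-m_2)$, define $\chi_{k+1}$ by
\[
\Delta T_{k+1}=(1-\hr_t)\Delta Y_{1,k+1}-\hr_t\Delta Y_{2,k+1}
=-\beta_-\ind_{\{T_k>0\}}+\beta_+\ind_{\{T_k\le0\}}+\chi_{k+1}.
\]
The variables $\Delta Y_{j,k+1}-m_jZ_{j,k}W_{j,k}$ are uniformly integrable martingale differences. By truncation and Doob's inequality, their partial sums over $O(\sqrt t)$ steps are uniformly $o_p(\sqrt t)$. Since $Z_k\to\rho$ and $\hr_t\to\rho$, it follows that
\[
\Xi:=\max_{t\le k\le n}\Big|\sum_{l=t+1}^k\chi_l\Big|=o_p(\sqrt t).
\]

We compare $T_k$ with the noiseless path
\[
x_k=\big(T_t-\beta_-(k-t)\big)_+-\big(-T_t-\beta_+(k-t)\big)_+ .
\]
Until $T$ first passes from one of the half-lines $(0,\infty)$ and $(-\infty,0]$ to the other, $|T_k-x_k|\le\Xi$. From that time on $|x_k|\le\Xi$, and summing the increments since the last visit to the opposite half-line gives $|T_k|\le\beta_-+\beta_++2\Xi$. Hence $T_n=x_n+o_p(\sqrt t)$. Dividing by $Y_n\sim m_2t$ and using \eqref{start},
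\[
\sqrt t\,(Z_n-\hr_t)=\phi_s\big(\sqrt t\,(\hr_{t-1}-\hr_t)\big)+o_p(1).
\]
The limit now follows from \eqref{pair}.

If $\sigma>0$ and $0<s<\infty$, then $\phi_s(\sigma\sqrt{q-1}\,G')$ is nondegenerate and has an atom at zero. By Cram\'er's decomposition theorem, its sum with the independent variable $\sigma G$ is not Gaussian. The subsequential limits are thus of different types, and the last assertion follows from the convergence of types theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{equal}}

\begin{proof}
That (P) implies the conditions on the thresholds was shown in Step 1 of Section~\ref{plugproof}.

\emph{Step 1: convergence.} Let $\eta_l$ be the numerator in \eqref{incr}, and let $\tilde\eta_l=\eta_l-\E[\eta_l|\F_{l-1}]$. Then
\begin{equation}\label{sa}
\Delta Z_l=\frac{Z_{l-1}(1-Z_{l-1})g_{l-1}}{Y_{l-1}}+\frac{\tilde\eta_l}{Y_{l-1}}+e_l,\qquad
|e_l|\le\frac{(D_{1,l}+D_{2,l})^2}{Y_{l-1}^2}.
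\end{equation}
Since $Y_l\ge c_Yl$ eventually, the last two terms form a.s.\ convergent series, and $\Delta Z_l\to0$. For large $l$, the first term vanishes while $Z_{l-1}$ lies in a given compact subinterval of $(\rho_2,\rho_1)$. So each such interval is crossed only finitely often. By Theorem~\ref{lln}, $Z_n\to Z_\infty\in[\rho_2,\rho_1]$.

\emph{Step 2: no atoms at the thresholds.} By symmetry it suffices to show that $\mathcal E=\{Z_\infty=\rho_1\}$ is null. By \eqref{rootn}, $\omega_n^+=O_p(\sqrt n)$. Theorem~\ref{pointwise} therefore gives
\begin{equation}\label{tight}
\ind_{\mathcal E}\sqrt{Y_n}\,(Z_n-\rho_1)_+=O_p(1).
\end{equation}
The events $\mathcal E_n=\mathcal E\cap\{W_{2,k}=1\text{ for all }k\ge n\}$ increase to $\mathcal E$, up to a null set.

At time $n$, start an urn $(Y_1',Y_2')$ without thresholds from $(Y_{1,n},Y_{2,n})$, and drive it by the same $U_k$ and $D_{j,k}$. On $\mathcal E_n$, induction gives $Y_{1,k}\le Y'_{1,k}$ and $Y_{2,k}\ge Y'_{2,k}$ for $k\ge n$, so that $\liminf Z'_k\ge\rho_1$. Thus
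\begin{equation}\label{escape}
\Pb(\mathcal E_n|\F_n)\le1-\pi(Y_{1,n},Y_{2,n}),
\end{equation}
where $\pi(y_1,y_2)$ is the probability that an urn without thresholds, started from $(y_1,y_2)$, has a limiting proportion below $\rho_1$.

That urn is the jump chain, null jumps included, of two independent continuous-time processes $\mathcal Y_j$ \cite{AK}. Here $\mathcal Y_j$ starts at $y_j$ and, at rate $\mathcal Y_j$, jumps by a copy of $D_j$. The martingale $e^{-mt}\mathcal Y_j(t)$ converges a.s.\ and in $L^2$ to a limit $\mathcal W_j$ with mean $y_j$ and variance $y_j\E D_j^2/m$. We have
\[
\pi(y_1,y_2)\ge\Pb\big((1-\rho_1)\mathcal W_1-\rho_1\mathcal W_2<0\big).
\]
By the branching property, the laws of $\mathcal W_j$ form a convolution semigroup in $y_j$. So the classical CLT applies as $y=y_1+y_2\to\infty$ and $z=y_1/y\to\rho_1$. The variable in the last display has mean $y(z-\rho_1)$ and variance of exact order $y$. Hence, for every $K$, $\pi(y_1,y_2)$ stays bounded away from zero in this limit as long as $\sqrt y\,(z-\rho_1)\le K$.

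By L\'evy's zero--one law, $\Pb(\mathcal E_n|\F_n)\to\ind_{\mathcal E}$ in probability. Comparing with \eqref{escape}, we obtain
\[
\Pb\big(\mathcal E\cap\{\sqrt{Y_n}\,(Z_n-\rho_1)\le K\}\big)\to0\qquad\text{for every }K.
\]
Together with \eqref{tight}, this gives $\Pb(\mathcal E)=0$.

\emph{Step 3: the limit law.} By Step 2, eventually $W_{1,k}=W_{2,k}=1$ and $g_k=0$, and so $Y_k\sim mk$. Summation by parts gives
\[
N_{1,n}-nZ_n=\sum_{l\le n}(\Delta M_l-l\Delta Z_l),\qquad n(Z_n-Z_\infty)=-n\sum_{l>n}\Delta Z_l.
\]
By \eqref{sa} and the strong law for $(D_{1,l}+D_{2,l})^2$, replacing $\Delta Z_l$ by $\tilde\eta_l/Y_{l-1}$ changes these sums by $O(\log n)$. Write $z=Z_\infty$. A direct computation gives, a.s.,
\begin{gather*}
\E[\Delta M_l^2|\F_{l-1}]\to z(1-z),\qquad
\E[\tilde\eta_l\Delta M_l|\F_{l-1}]\to mz(1-z),\\
\E[\tilde\eta_l^2|\F_{l-1}]\to m^2z(1-z)(1+\Sigma).
\end{gather*}
The conditional variances of the two martingale sums, divided by $n$, therefore tend to $z(1-z)\Sigma$ and $z(1-z)(1+\Sigma)$. The sums involve disjoint sets of times.

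The terms with $l>n^2$ have total conditional variance $O(1)$, so they contribute $O_p(1)$ and may be dropped. The conditional Lindeberg condition holds because $|\tilde\eta_l|\le D_{1,l}+D_{2,l}+m$ and $\sup_l l/Y_{l-1}<\infty$ a.s. By the martingale CLT, the two sums divided by $\sqrt n$ converge stably to conditionally independent normal variables with these variances. Since $N_{1,n}-nZ_\infty$ is their sum, the theorem follows.
\end{proof}

\section{Concluding remarks}\label{final}

For plug-in thresholds, Theorems~\ref{plug} and~\ref{equal} give the limit law of the allocation for every pair of means. Three matters are not settled here.
\begin{itemize}
\item For arbitrary thresholds, the sufficient condition \eqref{R} for statement (ii) of Theorem~\ref{main} and the necessary condition of Proposition~\ref{thresholds}(a) differ in the value of $\epsilon$. We closed this gap only for revision times that grow at least geometrically.
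\item When \eqref{T} fails, we prove that the CLT fails but do not identify another limit.
\item All our statements concern two colors.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AGP} G. Aletti, A. Ghiglietti and A. M. Paganoni (2013). Randomly reinforced urn designs with prespecified allocations. \emph{J. Appl. Probab.} 50, 486--498.

\bibitem{AGV} G. Aletti, A. Ghiglietti and A. N. Vidyashankar (2018). Dynamics of an adaptive randomly reinforced urn. \emph{Bernoulli} 24, 2204--2255.

\bibitem{AK} K. B. Athreya and S. Karlin (1968). Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.} 39, 1801--1817.

\bibitem{BCPR} P. Berti, I. Crimaldi, L. Pratelli and P. Rigo (2016). Asymptotics for randomly reinforced urns with random barriers. \emph{J. Appl. Probab.} 53; arXiv:1508.06550.

\bibitem{Doob} J. L. Doob (1953). \emph{Stochastic Processes}. Wiley.

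\bibitem{GP} A. Ghiglietti and A. M. Paganoni (2014). Statistical properties of two-color randomly reinforced urn design targeting fixed allocations. \emph{Electron. J. Stat.} 8, 708--737.

\bibitem{GVR} A. Ghiglietti, A. N. Vidyashankar and W. F. Rosenberger (2017). Central limit theorem for an adaptive randomly reinforced urn model. \emph{Ann. Appl. Probab.} 27, 2956--3003. Section numbers refer to arXiv:1502.06130.

\bibitem{HH} P. Hall and C. C. Heyde (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

\bibitem{HZH} F. Hu, L.-X. Zhang and X. He (2009). Efficient randomized-adaptive designs. \emph{Ann. Statist.} 37, 2543--2560.

\bibitem{King} J. F. C. Kingman (1962). Some inequalities for the queue GI/G/1. \emph{Biometrika} 49, 315--324.

\bibitem{MPG} V. F. Melfi, C. Page and M. Geraldes (2001). An adaptive randomized design with application to estimation. \emph{Canad. J. Statist.} 29, 107--116.

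\bibitem{MPS} P. Muliere, A. M. Paganoni and P. Secchi (2006). A randomly reinforced urn. \emph{J. Statist. Plann. Inference} 136, 1853--1874.

\bibitem{Will} D. Williams (1991). \emph{Probability with Martingales}. Cambridge University Press.

\bibitem{Zhang} L.-X. Zhang (2014). A Gaussian process approximation for two-color randomly reinforced urns. \emph{Electron. J. Probab.} 19; arXiv:1104.3392.

\bibitem{ZHC} L.-X. Zhang, F. Hu and S. H. Cheung (2008). Multi-color randomly reinforced urn for adaptive designs. arXiv:0812.3699.

\bibitem{Zink} M. Zinkevich (2003). Online convex programming and generalized infinitesimal gradient ascent. In \emph{Proc. 20th International Conference on Machine Learning}, 928--936.

\end{thebibliography}
\end{document}
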